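\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}

\title{Exclusion Process with Slow Boundary: Hydrodynamics in Total Variation}
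\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of the microscopic configuration of the symmetric simple
exclusion process whose reservoirs, of arbitrary densities $\alpha,\beta\in(0,1)$,
act at a rate proportional to $N^{-\theta}$. For $\theta\le1$, from any initial
configuration and uniformly over diffusive times $t\in[t_0,\infty]$, this law is
within $O(N^{-1/2})$ in total variation of local equilibrium corrected by Wick's
rule. The rate is optimal. For $\theta>1$ the same holds from time
$t_0N^{\theta-1}$ on; for nondegenerate initial densities it holds from time $t_0$
on, outside an arbitrarily small macroscopic neighbourhood of one endpoint. As
consequences we obtain the cutoff profile of this non-reversible chain, and the
limit of the entropy of its invariant measure relative to local equilibrium, in the
Dirichlet, Robin and Neumann regimes.
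\end{abstract}

\maketitle

\section{Introduction}

This paper describes the law of the whole configuration of the symmetric simple
exclusion process (SSEP) with slow boundary. In this model the contents of
neighbouring sites of $\{1,\dots,N-1\}$ are exchanged at rate $1$, and reservoirs of
densities $\alpha,\beta\in(0,1)$ refresh the sites $1$ and $N-1$ at rate
$cN^{-\theta}$, where $c>0$ and $\theta\ge0$. If $\alpha\ne\beta$, the process is not
reversible and its invariant measure has long range correlations.

Baldasso, Menezes, Neumann and Souza \cite{BMNS} proved the hydrostatic and
hydrodynamic limits for this model. In the diffusive scaling, the empirical density
converges in probability to the solution of the heat equation, with Dirichlet
boundary conditions if $\theta<1$, Robin conditions if $\theta=1$ and Neumann
conditions if $\theta>1$. Central limit theorems \cite{FGN1,GJMN} and large deviation
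principles (see for instance \cite{FGN2}) followed. All these results concern the
configuration tested against macroscopic functions.

On the law of the configuration itself, the closest results are the following. For
$\theta=0$ and small $|\alpha-\beta|$, Bodineau and Dagallier \cite{BD} approximate the
invariant measure by a discrete Gaussian measure, with relative entropy
$O(N^{-1/2})$; this gives $O(N^{-1/4})$ in total variation. For $\theta=0$ and
$\alpha=\beta$, Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} find the profile of
convergence to equilibrium from smooth product measures. Salez \cite{Sal}
characterizes cutoff on general networks with equal reservoir densities. For
$\theta=0$ and $\alpha\neq\beta$, Tran \cite{Tran} proves cutoff with a diffusive
window, without identifying the profile; see also the preprint \cite{CJM}, and
\cite{SS} for bounds up to logarithms on general graphs. Finally, Chen \cite{Chen}
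approximates in $L^2$, at the cutoff time, the law of the reversible conservative
process on tori of dimension at least two.

Our goal is to replace the law of large numbers of \cite{BMNS} by an approximation of
the law, with no smallness assumption on $|\alpha-\beta|$ and no regularity assumption
on the initial state. The approximation involves only the mean profile and the two
point correlation function: all higher correlations are computed by Wick's rule. If
$\theta\le1$, it holds with error $O(N^{-1/2})$ at all times $t\ge t_0>0$, including
$t=\infty$, and this error is attained. If $\theta>1$, the number of particles needs a
time $N^{\theta-1}$ to develop fluctuations of order $\sqrt N$. After that time the
same result holds. Before it the statement is false, but we recover it by discarding
the first $\varepsilon N$ sites. We deduce the cutoff profile for all
$\theta,\alpha,\beta$. We also identify the limit of the relative entropy of the
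invariant measure with respect to local equilibrium, which for $\theta=0$ was derived
in \cite{DLS} and, for small $|\alpha-\beta|$, in \cite{BD}.

The difficulty is to control correlations of all orders at once, from an arbitrary
configuration. Orders up to a power of $\log N$ are treated through a closed equation
for the cumulants, combined with a priori bounds that come from the strong Rayleigh
property \cite{BBL}. Higher orders are removed by an $L^2$ energy estimate. There,
the potential created by the density gradient has a favourable sign, which is why it
need not be small. Several ingredients have earlier sources. The energy estimate is
an $L^2$ variant of the method of Jara and Menezes \cite{JM}. Bounding cumulants by
means of zero-free regions is classical, see \cite{MS}. A separation into low and
high degrees, using the strong Rayleigh property, also appears in \cite{Chen}.

Section \ref{s2} contains the notation and the results. In Section \ref{s3} we reduce
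the main result, Theorem \ref{t2}, to two propositions. Section \ref{s4} collects
consequences of negative dependence and two Poincar\'e inequalities. The propositions
are proved in Sections \ref{s5} and \ref{s6}, and Theorems \ref{t1} and \ref{t3} in
Section \ref{s7}.

\section{Notation and main results}\label{s2}

\subsection{The Model}
Let $I_N=\{1,\dots,N-1\}$, $\Omega_N=\{0,1\}^{I_N}$ and $a=cN^{-\theta}$. The
configuration $\eta^{x,y}$ is obtained from $\eta$ by exchanging $\eta(x)$ and
$\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. Write
$\nabla_{x,y}u(\eta)=u(\eta^{x,y})-u(\eta)$, $\nabla_xu(\eta)=u(\eta^x)-u(\eta)$ and
\[
\cL_Nu=\sum_{x=1}^{N-2}\nabla_{x,x+1}u
+a\,r_\alpha(\eta(1))\nabla_1u+a\,r_\beta(\eta(N-1))\nabla_{N-1}u,
\qquad r_p(i)=p(1-i)+(1-p)i .
\]
We denote by $\mu_t$ the law at time $t$ of the process $\eta_t$ generated by
$N^2\cL_N$, and by $\mu_\infty$ its invariant measure. Throughout, \emph{$\mu_0$ is a
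product measure with arbitrary marginals in $[0,1]$}. This includes every
deterministic initial configuration.

Let $\rho_t(x)=\EE[\eta_t(x)]$ and $\chi_t=\rho_t(1-\rho_t)$. For $x\ne y$ let
$\varphi_t(x,y)$ be the covariance of $\eta_t(x)$ and $\eta_t(y)$, and put
$\varphi_t(x,x)=0$. By \cite{BMNS},
\begin{equation}\label{stat}
\rho_\infty(x)=\alpha+(\beta-\alpha)\frac{x-1+1/a}{N_a},\qquad N_a=N-2+\frac2a .
\end{equation}
Moreover $\rho_t-\rho_\infty=e^{-tA}(\rho_0-\rho_\infty)$, where
\[
(Ah)(x)=N^2\sum_{y\in I_N,\,|y-x|=1}\big(h(x)-h(y)\big)
+aN^2\big(\one_{x=1}+\one_{x=N-1}\big)h(x).
\]
This is the discrete form of the hydrodynamic equations of \cite{BMNS}. The smallest
eigenvalue $\lambda_N$ of $A$ is of order $1/\tau_N$, where
$\tau_N=\max\{1,N^{\theta-1}\}$.

For $t\in(0,\infty]$, let $\nu_t$ be the product measure with marginals $\rho_t$, and
let $f_t=d\mu_t/d\nu_t$. Set
\[
\xi_x=\frac{\eta(x)-\rho_t(x)}{\sqrt{\chi_t(x)}},\qquad
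\xi_S=\prod_{x\in S}\xi_x,\qquad
K_t(x,y)=-\frac{\varphi_t(x,y)}{\sqrt{\chi_t(x)\chi_t(y)}} .
\]
The functions $\xi_S$, $S\subset I_N$, form an orthonormal basis of $L^2(\nu_t)$, and
$f_t=\sum_S(\int\xi_S\,d\mu_t)\,\xi_S$.

\begin{defn}
The \emph{Wick density} is
\[
g_t=\sum_{S\subset I_N}\Big(\sum_{\mathcal P}\prod_{\{x,y\}\in\mathcal P}
\big(-K_t(x,y)\big)\Big)\xi_S ,
\]
where $\mathcal P$ runs over the partitions of $S$ into pairs. For
$\Lambda\subset I_N$, we write $f_t^\Lambda$ and $g_t^\Lambda$ for the expansions of
$f_t$ and $g_t$ restricted to $S\subset\Lambda$. Thus $f_t^\Lambda$ is the density of
the marginal of $\mu_t$ on $\Lambda$.
\end{defn}

In other words, $g_t\nu_t$ is the signed measure of mass one with the same means and
covariances as $\mu_t$, whose higher cumulants at distinct sites all vanish.

Below, $C$ and $\delta$ denote positive constants, which may change from line to line
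and depend only on $\alpha,\beta,c,\theta$ and on the fixed parameters
$t_0,\varepsilon$. All estimates are for $N\ge C$.

\subsection{Hydrostatic Limit}
For $\theta\le1$, put $q=0$ if $\theta<1$ and $q=1/c$ if $\theta=1$. Let
\[
\bar\rho(u)=\alpha+(\beta-\alpha)\frac{u+q}{1+2q},\qquad
\bar\varphi(u,v)=-\frac{(\beta-\alpha)^2}{(1+2q)^3}\,(u\wedge v+q)(1+q-u\vee v).
\]
For $\theta>1$, let $\bar\rho=(\alpha+\beta)/2$ and $\bar\varphi=0$. Set
$\bar\chi=\bar\rho(1-\bar\rho)$, and let $\cK$ be the operator on $L^2[0,1]$ with
kernel $-\bar\varphi(u,v)/\sqrt{\bar\chi(u)\bar\chi(v)}$. We shall see that
$\|\cK\|_{\op}<1$.

\begin{teo}[Hydrostatic Limit]\label{t1}
For all $\theta\ge0$ and $\alpha,\beta\in(0,1)$ we have
$\|f_\infty-g_\infty\|_{L^2(\nu_\infty)}\le CN^{-1/2}$. If $\theta\le1$ and
$\alpha\neq\beta$, then also
$\|f_\infty-g_\infty\|_{L^1(\nu_\infty)}\ge\delta N^{-1/2}$. Moreover, denoting by
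$\vartheta_j$ the eigenvalues of $\cK$,
\[
\lim_{N\to\infty}H(\mu_\infty\,|\,\nu_\infty)
=-\frac12\sum_j\big(\log(1-\vartheta_j)+\vartheta_j\big).
\]
\end{teo}

\subsection{Hydrodynamic Limit}
Our main result is the following.

\begin{teo}[Hydrodynamic Limit]\label{t2}
Fix $\alpha,\beta\in(0,1)$, $c>0$, $t_0\in(0,1]$ and $\varepsilon\in(0,1/2)$.
\begin{enumerate}
\item[i)] Let $\theta\ge0$. For every product measure $\mu_0$ and every
$t\in[t_0\tau_N,\infty]$,
\[
\|g_t\|_{L^2(\nu_t)}\le C,\qquad \|f_t-g_t\|_{L^2(\nu_t)}\le CN^{-1/2}.
\]
\item[ii)] Let $\theta>1$ and $\Lambda=\{x\in I_N:x\ge\varepsilon N\}$. For every
product measure $\mu_0$ whose mean density $\frac1{N-1}\sum_x\rho_0(x)$ lies in
$[\varepsilon,1-\varepsilon]$, and every $t\ge t_0$,
\[
\|g^\Lambda_t\|_{L^2(\nu_t)}\le C,\qquad
\|f^\Lambda_t-g^\Lambda_t\|_{L^1(\nu_t)}\le CN^{-1/2}.
\]
\end{enumerate}
\end{teo}

Item i) gives $|\mu_t(\Gamma)-\int_\Gamma g_t\,d\nu_t|\le CN^{-1/2}$ for \emph{every}
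event $\Gamma$. It also gives $\mu_t(\Gamma)\le C\nu_t(\Gamma)^{1/2}$, so the law of
large numbers is the particular case in which $\Gamma$ is a deviation of the empirical
density. For an arbitrary initial law, conditioning on $\eta_0$ approximates the law
at time $t$ by the corresponding mixture. If a probability measure is preferred, one
may normalize the positive part of $g_t$, at a cost $O(N^{-1/2})$ in $L^1$.

\begin{nota}
The threshold $\tau_N$ in item i) cannot be lowered. Let $\theta>1$ and
$t_0\le t=o(\tau_N)$, and start from a configuration with $\lfloor N/2\rfloor$
particles. By \eqref{mart} below, the number of particles has variance at most
$2t\ip{\one}{A\one}=4taN^2=o(N)$ under $\mu_t$. Under $\nu_t$ it is asymptotically
Gaussian with variance of order $N$, by Lemma \ref{profile}. Hence $\mu_t$ and $\nu_t$
are asymptotically singular, and $\|f_t\|_{L^2(\nu_t)}\to\infty$.
\end{nota}

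\subsection{Convergence to the Stationary State}
Let $\psi$ be the positive multiple of $\cos(\omega(u-1/2))$ of norm one in
$L^2[0,1]$. Here $\omega=\pi$ if $\theta<1$; $\omega\in(0,\pi)$ solves
$\omega\tan(\omega/2)=c$ if $\theta=1$; and $\omega=0$ if $\theta>1$. We have
$\lambda_N\to\omega^2$ if $\theta\le1$ and $\lambda_N\sim2cN^{1-\theta}$ if $\theta>1$.
Define
\[
\Sigma=\big\|(I-\cK)^{-1/2}\big(\psi/\sqrt{\bar\chi}\big)\big\|_{L^2[0,1]},\qquad
\mathfrak m(\eta)=\frac1N\sum_{x\in I_N}\big(\eta(x)-\bar\rho(x/N)\big)\psi(x/N).
\]

\begin{teo}[Cutoff profile]\label{t3}
Let $\theta\ge0$, $\alpha,\beta\in(0,1)$, $s\in\RR$ and
$t_N=(\frac12\log N+s)/\lambda_N$. Write $\mu_t^\eta$ for the law at time $t$ of the
process started from $\eta$. Then
\[
\lim_{N\to\infty}\max_{\eta\in\Omega_N}\Big|\,\|\mu^\eta_{t_N}-\mu_\infty\|_{\TV}
-\erf\Big(\frac{\Sigma\,|\mathfrak m(\eta)|\,e^{-s}}{\sqrt8}\Big)\Big|=0 .
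\]
In particular, the worst-case distance converges to
$\erf(\Sigma\,\mathfrak m_*e^{-s}/\sqrt8)$, where
$\mathfrak m_*=\frac12\max\{\alpha+\beta,2-\alpha-\beta\}\int_0^1\psi$.
\end{teo}

\section{Proof of Theorem \ref{t2}}\label{s3}

We put $L=\log N$ and $m=\lfloor L^{13}\rfloor$. The strategy is to compare $f_t$ and
$g_t$ degree by degree up to degree $m$, and to show that the rest is negligible. Time
indices are often omitted.

\subsection{Generating functions}
Let $\cA=\RR[z_x:x\in I_N]/(z_x^2:x\in I_N)$, with the Euclidean norm for which the
monomials $z^S=\prod_{x\in S}z_x$ are orthonormal. We write $P_k$ for the part of
degree $k$ of $P\in\cA$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{prod}
\|P_iQ_j\|\le\binom{i+j}{i}^{1/2}\|P_i\|\,\|Q_j\| .
\end{equation}
For a signed measure $\mu$ let $M[\mu]=\int\prod_x(1+z_x\eta(x))\,d\mu\in\cA$. Then
\[
W:=\log M[\mu_t]=\sum_{S\ne\emptyset}\kappa(S)z^S ,
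\]
where $\kappa(S)$ is the joint cumulant of $(\eta_t(x))_{x\in S}$. In particular
$W_1=\sum_x\rho(x)z_x$ and $W_2=\sum_{x<y}\varphi(x,y)z_xz_y$.

Let $\widehat P$ be obtained from $P$ by replacing $z_x$ with $z_x/\sqrt{\chi(x)}$. In
$\cA$ we have $1+z_x\eta(x)=e^{\rho(x)z_x}(1+z_x(\eta(x)-\rho(x)))$. Therefore
\begin{equation}\label{ident}
u=\sum_Su_S\,\xi_S\quad\Longleftrightarrow\quad
M[u\nu]=e^{W_1}U\ \text{ with }\ \widehat U=\sum_Su_Sz^S .
\end{equation}
We identify $u\in L^2(\nu)$ with $\widehat U\in\cA$, which is an isometry, and we write
$\|u\|$ for the norm of $L^2(\nu)$. With exponentials taken in $\cA$,
\[
f=\exp\Big(\sum_{k\ge2}\widehat W_k\Big),\qquad g=\exp(\widehat W_2),\qquad
\widehat W_2=-\sum_{x<y}K(x,y)z_xz_y .
\]
We write $f^{(k)}$ for the part of degree $k$ of $f$, and $\Pi_{>m}$ for the projection
on the degrees larger than $m$.

\subsection{The profile and an auxiliary reservoir}
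Let $b_r(x)=\rho_r(x+1)-\rho_r(x)$. For $\lambda\in(0,1]$ consider the bounds
\begin{equation}\label{H}
\delta\le\rho_r(x)\le1-\delta,\qquad |b_r(x)|\le\frac{C\lambda}{N},\qquad
|b_r(x+1)-b_r(x)|\le\frac{C\lambda}{N^2}.
\end{equation}

\begin{lema}\label{profile}
We have $\delta\le\lambda_N\tau_N\le C$. For $r\ge t_0\tau_N/2$, the bounds \eqref{H}
hold with $\lambda=1/\tau_N$, and $|b_r-b_\infty|\le C\lambda N^{-1}e^{-\delta\lambda r}$.
Under the assumptions of Theorem \ref{t2}\,ii), the bounds \eqref{H} hold with
$\lambda=1$ for $r\ge t_0/2$.
\end{lema}

For item ii) we modify the process during a short time. The \emph{auxiliary reservoir}
replaces $\eta(1)$, at rate $N$ in the accelerated time scale, by an independent
Bernoulli variable of parameter $\rho_r(1)$, where $r$ is the current time. It does
not change the mean profile. We set $\gamma=1$ when it acts and $\gamma=0$ otherwise.
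Given $t<\infty$, we treat two cases together, on an interval $J=[t-s,t]$:
\begin{itemize}
\item \emph{Case I:} $t\ge t_0\tau_N$, $\gamma=0$, $\lambda=1/\tau_N$ and
$s=t_0\tau_N/2$.
\item \emph{Case II:} the assumptions of item ii) hold, $\gamma=\one_J$, $\lambda=1$
and $s=L^{-3}$.
\end{itemize}
In both cases \eqref{H} holds on $J$, and $L^{-3}\le\lambda s\le1$. The symbols
$\mu_r,f_r,W,K$ refer to the process under consideration.

Let $T_x$ be the automorphism of $\cA$ exchanging $z_x$ and $z_{x+1}$, and let
$n_x=z_x\partial_x$, where $\partial_xP$ is the coefficient of $z_x$ in $P$. For
$M=M[\mu_r]$, the forward equation reads
\begin{equation}\label{forward}
M'=N^2\sum_{x=1}^{N-2}(T_x-1)M
+\sum_{(y,p,v)}v\,\big[(1+pz_y)M|_{z_y=0}-M\big].
\end{equation}
The triples (site, density, rate) are $(1,\alpha,aN^2)$, $(N-1,\beta,aN^2)$ and
$(1,\rho_r(1),\gamma N)$. Define the nonnegative symmetric operator
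\[
\bA=N^2\sum_{x=1}^{N-2}(1-T_x)+(aN^2+\gamma N)n_1+aN^2n_{N-1}.
\]
It preserves degrees. In degree one we regard it as acting on functions
$h:I_N\to\RR$; there it equals $A$ if $\gamma=0$.

\subsection{The main estimates}
We now state four results and show how they imply the theorem. The proofs of the
lemmas, including Lemma \ref{profile}, are at the end of this section.

\begin{prop}[Cumulant estimates]\label{cum}
Let $L^{-3}/2\le\sigma\le1$. Suppose that, on $[r-\sigma,r]$, $\gamma$ is constant and
$|b|\le C/N$. Then at time $r$,
\[
\|W_2\|\le\frac C\sigma,\qquad \|W_3\|\le\frac{C}{\sigma^{3/2}\sqrt N},\qquad
\|W_k\|\le\sqrt{k!}\,L^{140k}N^{1-k/2}\quad(2\le k\le m).
\]
\end{prop}

\begin{lema}\label{var}
Suppose that, on $[r-v,r]$, $\gamma$ is constant and $\delta\le\rho\le1-\delta$. Let
$\Lambda\subset I_N$ and $p>0$ be such that $\|e^{-v\bA}h\|^2\le(1-p)\|h\|^2$ for all
$h:I_N\to\RR$ supported in $\Lambda$. Then the restriction of $K_r$ to
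$\Lambda\times\Lambda$ has operator norm at most $1-\delta p$.
\end{lema}

\begin{lema}\label{alg}
Let $K$ be a symmetric matrix with zero diagonal and $\|K\|_{\op}\le1-p$, where
$0<p\le1$. Let $G=\exp(-\sum_{x<y}K(x,y)z_xz_y)$ and $F=G\exp(\sum_{j\ge1}E_j)$, with
$E_j\in\cA$ homogeneous of degree $j$. Put $B=\exp(C\|K\|_{\HS}^2/p)$. Then
\[
\|G_k\|\le Be^{-pk/8},\qquad
\|F_k-G_k\|\le Be^{-pk/8}
\Big[\exp\Big(\sum_{j=1}^k\frac{(4k)^{j/2}\|E_j\|}{\sqrt{j!}}\Big)-1\Big].
\]
\end{lema}

\begin{prop}[High degrees]\label{tail}
In Cases I and II, $\|\Pi_{>m}f_t\|\le1/N$.
\end{prop}

We first record what the first three results give in Cases I and II, for
$r\in J'=[t-s/2,t]$. The inequality $h(x)^2\le2h(1)^2+2N\sum_y(h(y+1)-h(y))^2$ shows
that
\begin{equation}\label{gap1}
\ip h{\bA h}\ge\delta\lambda\|h\|^2\quad\text{for all }h:I_N\to\RR .
\end{equation}
So Lemma \ref{var} with $v=s/2$, and Proposition \ref{cum} with $\sigma=\lambda s/2$,
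yield
\begin{equation}\label{Kbounds}
\|K_r\|_{\op}\le1-\delta\lambda s,\qquad \|K_r\|_{\HS}\le\frac{C}{\lambda s}.
\end{equation}
Since $\|\widehat W_j\|\le C^j\|W_j\|$, Proposition \ref{cum} also gives, for $k\le m$,
\begin{equation}\label{sums}
\frac{(4k)^{3/2}\|\widehat W_3\|}{\sqrt{3!}}\le\frac{Ck^{3/2}}{(\lambda s)^{3/2}\sqrt N},
\qquad
\sum_{j=4}^k\frac{(4k)^{j/2}\|\widehat W_j\|}{\sqrt{j!}}
\le\sum_{j\ge4}L^{150j}N^{1-j/2}\le\frac1{\sqrt N}.
\end{equation}
Apply Lemma \ref{alg} with $E_1=E_2=0$ and $E_j=\widehat W_j$ for $j\geq3$. We get
$\|f_r^{(k)}\|\le3\exp(CL^9-\delta kL^{-3})$ for $k\le m$. In particular,
\begin{equation}\label{flux}
\|f_r^{(m-1)}\|+\|f_r^{(m)}\|\le e^{-\delta L^{10}},\qquad r\in J' .
\end{equation}
This is an input for the proof of Proposition \ref{tail}.

\begin{proof}[Proof of Theorem \ref{t2}]
i) We are in Case I, and $\lambda s=t_0/2$. By \eqref{Kbounds}, \eqref{sums} and
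Lemma \ref{alg},
\[
\|g_t^{(k)}\|\le Ce^{-\delta k}\quad(k\ge0),\qquad
\|f_t^{(k)}-g_t^{(k)}\|\le Ck^{3/2}e^{-\delta k}N^{-1/2}\quad(k\le m).
\]
Summing over $k$ and using Proposition \ref{tail} proves the claim for $t<\infty$.
Letting $t\to\infty$ with $N$ fixed gives the claim, and also \eqref{Kbounds}, for
$t=\infty$.

ii) In this proof a tilde marks the modified process of Case II. Construct both
processes with the same exchange clocks and the same original reservoirs. They can
disagree at $(x,t)$ only if the stirring trajectory ending at $(x,t)$ visits site $1$
during $J$. This trajectory is a reflected random walk jumping at rate $N^2$ in each
direction, so for $x\in\Lambda$ the probability is at most $2e^{-\delta L^3}$. Hence
\begin{equation}\label{couple}
\|\tilde f_t^\Lambda-f_t^\Lambda\|_{L^1(\nu_t)}\le CNe^{-\delta L^3}\le N^{-3}.
\end{equation}

For the original process, Proposition \ref{cum} with $\sigma=t_0/2$ gives
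$\|W_2\|\le C$ and $\|W_3\|\le CN^{-1/2}$ at time $t$. Let $P_v$ be the semigroup of
the reflected walk, whose spectral gap is at least $\delta$. If $h$ is supported in
$\Lambda$, the projection of $|h|$ on the constants has squared norm at most
$(1-\varepsilon/2)\|h\|^2$. Thus
$\|e^{-t_0A/2}h\|^2\le\|P_{t_0/2}|h|\|^2\le(1-\delta)\|h\|^2$. By Lemma \ref{var}, the
restriction of $K_t$ to $\Lambda$ has operator norm at most $1-\delta$.

Now set $z_x=0$ for $x\notin\Lambda$. Then
$\tilde f_t^\Lambda=g_t^\Lambda\exp(\sum_{j\ge2}E_j)$, where $E_2$ is the normalized
restriction of $\tilde W_2-W_2$, and $E_j$ is that of $\tilde W_j$ for $j\ge3$. By
\eqref{couple}, cumulants of order at most three on $\Lambda$ differ by $O(N^{-3})$
between the two processes. So $\|E_2\|+\|E_3\|\le CN^{-1/2}$. The terms with $j\ge4$
obey \eqref{sums}. As in item i), Lemma \ref{alg} and Proposition \ref{tail} give
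$\|g_t^\Lambda\|\le C$ and $\|\tilde f_t^\Lambda-g_t^\Lambda\|\le CN^{-1/2}$. We
conclude by \eqref{couple}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
The lower bound on $\lambda_N$ is \eqref{gap1} with $\gamma=0$ and $\lambda=1/\tau_N$.
The upper bound follows by testing with $h=1$ and with $h(x)=\sin(\pi(x-1)/(N-2))$.

Let $h_r=\rho_r-\rho_\infty$ and $\|h\|_*^2=N^{-1}\sum_xh(x)^2$. By the spectral
theorem, $\|A^jh_r\|_*\le Cr^{-j}e^{-\lambda_Nr/2}$ for $j=0,1,2$. The one-dimensional
Sobolev inequality $\|h\|_\infty\le C(\|h\|_*+\|Ah\|_*)$ then gives, for $r\ge t_0/2$,
\[
\|h_r\|_\infty\le Ce^{-\lambda_Nr/2},\qquad
\|Ah_r\|_\infty\le Cr^{-1}e^{-\lambda_Nr/2}.
\]
The second differences of $h_r$ are at most $N^{-2}\|Ah_r\|_\infty$. At least one first
difference is at most $C\|h_r\|_\infty/(N\tau_N)+N^{-2}\|Ah_r\|_\infty$: average over
$x$ if $\theta\le1$, and use the formula for $Ah_r(1)$ if $\theta>1$. Therefore
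$|b_r-b_\infty|\le CN^{-1}(\tau_N^{-1}+r^{-1})e^{-\lambda_Nr/2}$. As
$|b_\infty|\le C/(N\tau_N)$, all the bounds on $b$ follow.

The equation for $\rho$ is represented by a reflected walk which, when killed at a
reservoir, receives the value $\alpha$ or $\beta$. This gives
\[
\rho_{r+v}\ge(\alpha\wedge\beta)P_v\rho_r,\qquad
\sum_x\rho_r(x)\ge(\alpha\wedge\beta)\ip{\one}{\one-e^{-rA}\one}
\ge(\alpha\wedge\beta)(N-1)(1-e^{-\lambda_Nr}).
\]
By the local limit theorem, $P_v(x,y)\ge\delta/N$ for $v\ge t_0/4$. Taking
$r=t_0\tau_N/4$ in the first case and $r=0$ in the second, we get $\rho\ge\delta$. The
same argument applies to $1-\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
Let $h_w=e^{-(r-w)\bA}h$. The process $X_w=\sum_xh_w(x)(\eta_w(x)-\rho_w(x))$ is a
martingale on $[r-v,r]$, and
\begin{equation}\label{mart}
\frac{d}{dw}\EE X_w^2=N^2\sum_x(h_w(x+1)-h_w(x))^2\,\EE(\eta_w(x+1)-\eta_w(x))^2
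+\sum_{(y,p',v')}v'\,h_w(y)^2\,\EE\, r_{p'}(\eta_w(y)),
\end{equation}
where the last sum is over the reservoirs. The right side is at most
$\ip{h_w}{\bA h_w}$. Since $\varphi\le0$ (Lemma \ref{SR} below), it is at least
$\delta\ip{h_w}{\bA h_w}=\frac\delta2\frac d{dw}\|h_w\|^2$. Hence
$\Var(\sum_xh(x)\eta_r(x))\ge\delta p\|h\|^2$. Writing $h=\phi/\sqrt\chi$, this says
that $\ip\phi{K\phi}\le(1-\delta p)\|\phi\|^2$ for $\phi$ supported in $\Lambda$. The
entries of $K$ are nonnegative, so
$|\ip\phi{K\phi}|\le\ip{|\phi|}{K|\phi|}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
Give ordinary power series the Fock norm, for which the monomials are orthogonal and
$\|\prod z_x^{k_x}\|^2=\prod k_x!$. This norm is invariant under orthogonal changes of
variables, and the quotient map onto $\cA$ is a contraction. In one variable,
$\|e^{-\vartheta z^2/2}\|^2=(1-\vartheta^2)^{-1/2}$. Diagonalizing $K$ and taking
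$R=1+p/2$, we obtain
\[
\sum_kR^k\|G_k\|^2\le\det(I-R^2K^2)^{-1/2}\le\exp(C\|K\|_{\HS}^2/p),
\]
which implies the first bound. With $H=\exp(\sum_jE_j)$, \eqref{prod} gives
\[
\|F_k-G_k\|\le\sum_{j=1}^k\binom kj^{1/2}\|G_{k-j}\|\|H_j\|
\le Be^{-pk/8}\sum_{j=1}^k\frac{(4k)^{j/2}\|H_j\|}{\sqrt{j!}} .
\]
By \eqref{prod} again, the norm $P\mapsto\sum_j(4k)^{j/2}\|P_j\|/\sqrt{j!}$ is
submultiplicative. The second bound follows, since $H_1,\dots,H_k$ depend only on
$E_1,\dots,E_k$.
\end{proof}

\section{Negative Dependence and Poincar\'e Inequalities}\label{s4}

For $1\le d\le N-1$, fix a partition of $I_N$ into $d$ intervals $B_1,\dots,B_d$, called
blocks, of lengths between $N/(4d)$ and $2N/d$. Write $\eta(B)=\sum_{x\in B}\eta(x)$.
Let $\Pi_d$ be the conditional expectation, under $\nu$, given
$\eta(B_1),\dots,\eta(B_d)$.

A probability measure on $\{0,1\}^I$ is \emph{strongly Rayleigh} if its generating
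polynomial $Z(w)=\EE\prod_xw_x^{\eta(x)}$ does not vanish when all the $w_x$ have
positive imaginary part. We use the following facts from \cite[Section 4]{BBL}. This
class contains the product measures. It is closed under products, marginals, weak
limits, and exchanging two given coordinates with a given probability. Its elements
are negatively associated. Finally, the homogenization of $Z$ also has no zeros with
all variables in the upper half-plane. Multiplying the variables of the
homogenization by $i$, we see that $Z(w)\ne0$ when all the $w_x$ have positive real
part.

\begin{lema}\label{SR}
At every time, with or without the auxiliary reservoir, $\varphi\le0$ and:
\begin{enumerate}
\item[i)] for disjoint sets $I_1,\dots,I_k\subset I_N$,
$\big|\sum_{x_1\in I_1,\dots,x_k\in I_k}\kappa(\{x_1,\dots,x_k\})\big|\le2N$;
\item[ii)] $\|\Pi_df\|^2\le N^{2d}$ for $1\le d\le N-1$.
\end{enumerate}
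\end{lema}

\begin{proof}
Refreshing a site with a given probability amounts to adjoining an independent
Bernoulli coordinate, exchanging it with that site with this probability, and
discarding it. By Trotter's formula $\mu_r$ is strongly Rayleigh. In particular
$\varphi\le0$.

i) The function $\phi(w)=\log\EE\prod_i(1+w_i)^{\eta(I_i)}$ is holomorphic on the unit
polydisc, with $\phi(0)=0$ and $\operatorname{Re}\phi\le N\log2$. The sum in the
statement is its coefficient of $w_1\cdots w_k$. For $0<R<1$, this coefficient is
$-2R^{-k}$ times a Fourier coefficient of $N\log2-\operatorname{Re}\phi$ on the torus of
radius $R$. That function is nonnegative with mean $N\log2$. Let $R\to1$.

ii) Let $\Gamma=\{\eta(B_j)=k_j\text{ for all }j\}$ and
$\mathcal I_j=\sup_{h\in\RR}\{hk_j-\log\int e^{h\eta(B_j)}d\nu\}$. Let $\Gamma_+$ be the
event that $\eta(B_j)\ge k_j$ for all $j$ such that $k_j\ge\EE\eta(B_j)$. Let $\Gamma_-$
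be the event that $\eta(B_j)\le k_j$ for the other $j$. Apply Chernoff's bound and
negative association to each of these two events:
\[
\mu(\Gamma)^2\le\mu(\Gamma_+)\mu(\Gamma_-)\le\prod_je^{-\mathcal I_j}.
\]
We claim that $\nu(\eta(B_j)=k_j)\ge e^{-\mathcal I_j}/N$. If $k_j\in\{0,|B_j|\}$, the
probability equals $e^{-\mathcal I_j}$. Otherwise, tilt $\nu$ exponentially so that
$\eta(B_j)$ has mean $k_j$. A sum of independent Bernoulli variables whose mean is an
integer has this integer as its mode \cite{Dar}. So the tilted probability of $k_j$ is
at least $1/N$, which proves the claim. Thus $\mu(\Gamma)^2/\nu(\Gamma)\le N^d$. Sum
over the at most $N^d$ choices of $(k_j)$.
\end{proof}

Define
\[
\cD_0(u)=N^2\sum_x\|\nabla_{x,x+1}u\|^2,\qquad \cG(u)=\sum_x\|\nabla_xu\|^2 .
\]
Since $\|\nabla_xu\|^2=\chi(x)^{-1}\sum_{S\ni x}u_S^2$, we have
$\cG(u)\ge\sum_S|S|u_S^2$. The second inequality below is the comparison used in
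\cite[Section 4]{GJMM}.

\begin{lema}\label{poin}
Let $\nu$ be a product measure with $\delta\le\rho\le1-\delta$ and $|b|\le C/N$. Then
\[
\|u-\Pi_du\|^2\le Cd^{-2}\cD_0(u),\qquad
\cG(u)\le C\big(\cD_0(u)+N\|\nabla_1u\|^2\big).
\]
\end{lema}

\begin{proof}
An exchange of neighbouring sites changes $\nu(\eta)$ by a factor at most $1+C/N$, and
a flip changes it by a bounded factor. So $\nu$ varies by a bounded factor along any
path of at most $2N$ such exchanges and one flip. The Cauchy--Schwarz inequality along
the obvious paths gives, for $x<y$,
\[
\|\nabla_{x,y}u\|^2\le C(y-x)\sum_{x\le w<y}\|\nabla_{w,w+1}u\|^2,\qquad
\|\nabla_xu\|^2\le C\Big(N\sum_w\|\nabla_{w,w+1}u\|^2+\|\nabla_1u\|^2\Big).
\]
Summing the second estimate over $x$ bounds $\cG$. For the other claim we use a theorem
of Caputo \cite{Cap}: for independent Bernoulli variables on a set $B$, with parameters
in $[\delta,1-\delta]$ and conditioned on their sum,
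$\Var(u)\le C|B|^{-1}\sum_{x,y\in B}\EE(\nabla_{x,y}u)^2$, with $C$ depending only on
$\delta$. Given the block sums, the blocks are independent. Tensorize this inequality
and insert the first path estimate.
\end{proof}

\section{Cumulant Estimates}\label{s5}

In this section we prove Proposition \ref{cum}. We derive an equation for $W_k$, bound
its source in terms of lower cumulants, and use Lemma \ref{SR} to forget the initial
data.

\subsection{The equation for the cumulants}
For $P\in\cA$, let $D_xP$ be the element free of $z_x,z_{x+1}$ such that
$T_xP-P=(z_x-z_{x+1})D_xP$. We have $(z_x-z_{x+1})^2=-2z_xz_{x+1}$ and
$(z_x-z_{x+1})^3=0$. Hence
\[
e^{-W}(T_x-1)e^W=(T_x-1)W-z_xz_{x+1}(D_xW)^2 .
\]
For a reservoir, $e^{-W}(1+pz_y)e^W|_{z_y=0}-1=pz_y-n_yW$. So \eqref{forward} becomes,
for $k\ge2$,
\begin{equation}\label{eq}
W_k'=-\bA W_k+R_k,\qquad
R_k=-N^2\sum_xz_xz_{x+1}\sum_{i+j=k,\ i,j\ge1}D_xW_i\,D_xW_j .
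\end{equation}
Note that $D_xW_1=b(x)$. Put
\[
\cE(P)=N^2\sum_x\|D_xP\|^2,\qquad |P|_{\pm1}=\|(1+\bA)^{\pm1/2}P\| .
\]
Since $\ip P{(1-T_x)P}=\|D_xP\|^2$, we have $\cE(P)\le\ip P{\bA P}$.

By Lemma \ref{sob} in the appendix, for $P$ homogeneous of degree $k\geq2$,
\begin{equation}\label{trace}
\sum_x\|\partial_x\partial_{x+1}P\|^2\le\frac{Ck^2}{N}|P|_1^2,\qquad
\max_x\|\partial_x\partial_{x+1}P\|^2\le\frac{Ck^2L}{N^2}|P|_1^2 .
\end{equation}
If $Q$ is free of $z_x,z_{x+1}$, then
$\ip P{z_xz_{x+1}Q}=\ip{\partial_x\partial_{x+1}P}Q$. Pair $R_k$ with $P$. The first
bound in \eqref{trace} and $|b|\le C/N$ give
\begin{equation}\label{R23}
|R_2|_{-1}\le C,\qquad |R_3|_{-1}\le CN^{-1/2}\cE(W_2)^{1/2}.
\end{equation}
The second bound and \eqref{prod} give
\begin{equation}\label{Rk}
|R_k|_{-1}\le\frac{Ck\sqrt L}{N}\sum_{i+j=k}\binom{k-2}{i-1}^{1/2}
\cE(W_i)^{1/2}\cE(W_j)^{1/2}.
\end{equation}

\subsection{Forgetting the initial data}
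Let $y_k=N^{k-2}\|W_k\|^2$ and $p_k=N^{k-2}|R_k|_{-1}^2$. From \eqref{eq},
\begin{equation}\label{energyW}
y_k'\le-N^{k-2}\cE(W_k)+y_k+p_k .
\end{equation}

\begin{lema}\label{nash}
Let $k\geq2$ and $0<h\le1$, and suppose that $\gamma$ is constant on $[v-h,v]$. Then
\[
y_k(v)\le(Ck^4/h)^k+e\int_{v-h}^vp_k .
\]
\end{lema}

\begin{proof}
The \emph{type} of a set $S$ is $(|S\cap B_j|)_{j\le d}$. Let $\overline W_k$ be obtained
from $W_k$ by averaging the coefficients over the sets of each type. Regard the
coefficients as a function on $\Omega_N$ and apply Lemma \ref{poin} with the uniform
measure. This gives $\|W_k-\overline W_k\|^2\le Cd^{-2}\cE(W_k)$.

Fix a type, and list its blocks with multiplicity as $B_{j(1)},\dots,B_{j(k)}$. Colour
the sites independently and uniformly with $k$ colours, and let $I_i$ be the set of
sites of colour $i$ in $B_{j(i)}$. These sets are disjoint. Average Lemma
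\ref{SR}\,i) over the colouring: the sum of $\kappa(S)$ over the sets of this type is
at most $2Nk^k$ in absolute value. There are at most $d^k$ types, and each nonempty one
contains at least $(N/(4dk))^k$ sets. So
$\|\overline W_k\|^2\le4(4k^3d^2)^kN^{2-k}$, and
\[
y_k\le4(4k^3d^2)^k+Cd^{-2}N^{k-2}\cE(W_k).
\]
After changing $C$ this holds for all real $d\ge1$, because $\overline W_k=W_k$ when
$d=N-1$. If $y_k\ge y_*:=8(4k^3)^k$, choose $d$ so that the first term equals $y_k/2$.
We get the Nash inequality $N^{k-2}\cE(W_k)\ge\delta k^{-3}y_k^{1+1/k}$.

Let $Y(w)=e^{-(w-v+h)}y_k(w)-\int_{v-h}^wp_k$, so that $Y\le y_k$. By \eqref{energyW},
$Y$ is nonincreasing, and $Y'\le-\delta k^{-3}Y^{1+1/k}$ as long as $Y\ge y_*$. Hence
$Y(v)\le\max\{y_*,(k^4/(\delta h))^k\}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cum}]
By Lemma \ref{nash} and \eqref{R23}, $y_2\le C\sigma^{-2}$ on $[r-\sigma/2,r]$.
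Integrating \eqref{energyW} gives $\int_{r-\sigma/2}^r\cE(W_2)\le C\sigma^{-2}$. Since
$p_3\le C\cE(W_2)$, Lemma \ref{nash} gives $y_3(r)\le C\sigma^{-3}$.

For the last bound let $h=\sigma/(2m)\ge L^{-16}/4$, $Q=L^{70}$ and $v_i=r-\sigma+ih$.
We show by induction on $k\le m$ that
\begin{equation}\label{ind}
\cE(W_k)^{1/2}\le\sqrt{k!}\,Q^{2k-1}N^{1-k/2}\quad\text{on }[v_{2k-2},r],
\end{equation}
and that for $k\ge2$ the same bound holds for $|W_k|_1$. The case $k=1$ follows from
$|b|\le C/N$. Let $k\ge2$. If $i+j=k$, then $\binom{k-2}{i-1}i!\,j!\le k!$. Thus
\eqref{Rk} and the induction hypothesis give
\[
p_k^{1/2}\le Ck^2\sqrt L\,\sqrt{k!}\,Q^{2k-2}\le L^{27}\sqrt{k!}\,Q^{2k-2}
\quad\text{on }[v_{2k-4},r].
\]
As $Ck^4/h\le Q$, Lemma \ref{nash} gives $y_k^{1/2}\le3L^{27}\sqrt{k!}\,Q^{2k-2}$ on
$[v_{2k-3},r]$. Next, $\|\bA\|_{\op}\le CN^3$, so
$\|(1+\bA)e^{-w\bA}\|_{\op}\le1+\min\{1/w,CN^3\}$. By Duhamel's formula,
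\[
|W_k(v)|_1\le Ch^{-1/2}\|W_k(v-h)\|+CL\sup_{[v-h,v]}|R_k|_{-1}.
\]
For $v\ge v_{2k-2}$ the right side is at most
$CL^{35}\sqrt{k!}\,Q^{2k-2}N^{1-k/2}$. This closes the induction, and the proposition
follows from $\|W_k\|\le|W_k|_1$.
\end{proof}

\section{Energy Estimates}\label{s6}

In this section we prove Proposition \ref{tail}. We work on $J$, in Case I or II. Let
\[
\cD(u)=\cD_0(u)+\sum_{(y,p,v)}v\int r_p(\eta(y))(\nabla_yu)^2d\nu ,
\]
where the sum is over the reservoirs. The total rate at site $1$ is at least
$\delta\lambda N$, so Lemma \ref{poin} gives
\begin{equation}\label{GD}
\lambda\,\cG(u)\le C\,\cD(u).
\end{equation}
Writing $M=e^{W_1}U$ as in \eqref{ident}, equation \eqref{forward} becomes $U'=\bB U$,
where
\begin{equation}\label{B}
\bB U=N^2\sum_x\big(e^{b(x)(z_x-z_{x+1})}T_x-1\big)U
+\sum_{(y,p,v)}v\big[(1+(p-\rho(y))z_y)U|_{z_y=0}-U\big]-W_1'U .
\end{equation}
The operator $\bB$ raises the degree by $0$, $1$ or $2$. Its norm with respect to
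$U\mapsto\|\widehat U\|$ is at most $CN^3$. By the equation for $\rho$, the linear terms
of $\bB1$ cancel, and $\bB1=-N^2\sum_xb(x)^2z_xz_{x+1}$. By \eqref{ident}, the signed
measure corresponding to $\bB1$ has density
\[
V=-N^2\sum_{x=1}^{N-2}b(x)^2\omega_x\omega_{x+1},\qquad
\omega_x=\frac{\eta(x)-\rho(x)}{\chi(x)} .
\]

\begin{lema}\label{sign}
For every $u:\Omega_N\to\RR$ we have
$\int Vu^2d\nu\le\frac12\cD(u)+C\lambda\|u\|^2$.
\end{lema}

\begin{lema}\label{apriori}
For $r\in J'$ we have $\|f_r\|^2\le\exp(CL^5)$.
\end{lema}

Lemma \ref{sign} is used as follows. Suppose that the signed measure $u_r\nu_r$ solves
the forward equation with an additional source $w_r\nu_r$. Let $\cL$ be the accelerated
generator, including the auxiliary reservoir, so that $\nu\cL-\nu'=V\nu$.
Differentiating $\|u\|^2=\sum_\eta(u\nu)(\eta)^2/\nu(\eta)$, we obtain
\begin{equation}\label{energy}
\frac d{dr}\|u\|^2=-\cD(u)+\int Vu^2d\nu+2\int uw\,d\nu
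\le-\tfrac12\cD(u)+C\lambda\|u\|^2+2\|u\|\|w\| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $U=e^{-W_1}M[\mu_r]$ and $u=\Pi_{>m}f$. Since $\bB$ raises the degree by $0$, $1$
or $2$,
\[
(\Pi_{>m}U)'=\bB\,\Pi_{>m}U+\Pi_{>m}\bB(U_{m-1}+U_m).
\]
So $u\nu$ solves the forward equation with a source, and by \eqref{flux} this source
satisfies $\|w\|\le CN^3e^{-\delta L^{10}}$ on $J'$. By \eqref{GD},
$\cD(u)\ge\delta\lambda m\|u\|^2$. Hence \eqref{energy} gives
$\frac d{dr}\|u\|^2\le-\delta\lambda m\|u\|^2+\|w\|^2/\lambda$. Integrate over $J'$,
using Lemma \ref{apriori} and $\lambda sm\ge\delta L^{10}$:
\[
\|u_t\|^2\le e^{CL^5-\delta L^{10}}+C\lambda^{-2}N^6e^{-\delta L^{10}}\le N^{-2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
By Lemmas \ref{SR} and \ref{poin}, $\|f\|^2\le N^{2d}+Cd^{-2}\cD(f)$ for
$1\le d\le N-1$. Let $y=\log\|f\|^2$. Lemma \ref{SR} with $d=N-1$ gives
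$y\le2(N-1)L$. So, if $y\ge6L$, we may take $d=\lfloor y/(3L)\rfloor$, and we get
$\cD(f)\ge\delta(y/L)^2\|f\|^2$. By \eqref{energy} with $w=0$, we have
$y'\le-\delta(y/L)^2$ whenever $y\ge CL$. After a time $s/2\ge L^{-3}/2$, therefore,
$y\le CL^5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sign}]
Let $\zeta_x=b(x)\omega_x$, with $b(N-1):=b(N-2)$. We use the partition into $d$ blocks,
where $d$ is a large constant to be chosen; the constants $C$ in this proof do not
depend on $d$. By \eqref{H}, replacing $b(x)^2\omega_x\omega_{x+1}$ with
$\zeta_x\zeta_{x+1}$ and deleting the bonds between blocks changes $V$ by at most
$Cd\lambda^2$.

Label the sites of a block $B$ by $1,\dots,\ell$, and set
\[
Z_x=\frac x\ell\sum_{y=x+2}^{\ell}\zeta_y-\frac{\ell-x}{\ell}\sum_{y=1}^{x-1}\zeta_y .
\]
Comparing coefficients, one checks that
\[
\sum_{x=1}^{\ell-1}\zeta_x\zeta_{x+1}
=\frac1\ell\Big(\sum_{x=1}^\ell\zeta_x\Big)^2-\frac1\ell\sum_{x=1}^\ell\zeta_x^2
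+\sum_{x=1}^{\ell-1}(\zeta_{x+1}-\zeta_x)Z_x .
\]
The first term on the right is nonnegative and enters $V$ with a minus sign, so we
discard it. Thus
\begin{equation}\label{V}
V\le Cd\lambda^2-N^2\sum_x(\zeta_{x+1}-\zeta_x)Z_x ,
\end{equation}
where the sum runs over the bonds inside blocks.

The function $Z_x$ does not depend on $\eta(x),\eta(x+1)$. Fix the other coordinates,
and let $\phi_{ij}$ be the value of $u^2$ at $(\eta(x),\eta(x+1))=(i,j)$. Integrating
over these two coordinates,
\[
\int(\zeta_{x+1}-\zeta_x)u^2
=b(x)(\phi_{01}-\phi_{10})-b(x)^2(\phi_{11}-\phi_{01}-\phi_{10}+\phi_{00})
+(b(x+1)-b(x))\int\omega_{x+1}u^2 .
\]
The last integral is an average of $\phi_{11}-\phi_{10}$ and $\phi_{01}-\phi_{00}$. Factor
the differences of squares, and use \eqref{H} and the Cauchy--Schwarz inequality:
\begin{equation}\label{ibp}
\Big|\int(\zeta_{x+1}-\zeta_x)Z_xu^2d\nu\Big|
\le C\lambda\|Z_xu\|\Big(\frac{\|\nabla_{x,x+1}u\|}{N}
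+\frac{\|\nabla_xu\|+\|\nabla_{x+1}u\|}{N^2}\Big).
\end{equation}

To bound $\|Z_xu\|$, let $Y=\sum_{y\in B}c_y\xi_y$ with $|c_y|\le1$. For any function
$\phi$ we have $|\int\xi_y\phi\,d\nu|\le\int|\nabla_y\phi|\,d\nu$. Taking $\phi=Yu^2$ and
using $|\nabla_yY|\le C$, we find
\[
\|Yu\|^2\le C\ell\|u\|^2+C(\|Yu\|+\|u\|)\sum_{y\in B}\|\nabla_yu\| .
\]
Hence $\|Yu\|^2\le C\ell(\|u\|^2+\sum_{y\in B}\|\nabla_yu\|^2)$. Each $Z_x$ is
$C\lambda/N$ times such a $Y$, and $\ell\le2N/d$. Therefore
$\sum_x\|Z_xu\|^2\le C\lambda^2(\|u\|^2+d^{-2}\cG(u))$. Together with \eqref{V},
\eqref{ibp} and \eqref{GD}, this gives
\begin{align*}
\int Vu^2d\nu
&\le Cd\lambda^2\|u\|^2+C\lambda^2\big(\|u\|+d^{-1}\cG(u)^{1/2}\big)
\big(\cD_0(u)^{1/2}+\cG(u)^{1/2}\big)\\
&\le Cd\lambda^2\|u\|^2+C\lambda^{3/2}\|u\|\,\cD(u)^{1/2}+C\lambda d^{-1}\cD(u).
\end{align*}
Recall that $\lambda\le1$. Choose $d$ so that $C/d\le1/4$, and apply Young's inequality
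to the middle term.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t3}}\label{s7}

Here $\gamma=0$ and $\lambda=1/\tau_N$. We first compute two stationary cumulants, which
are well known \cite{Der}. For sites $x<y<w$ put $X=x-1+1/a$, $Y=y-1+1/a$ and
$Z=w-1+1/a$, and let $b_\infty=(\beta-\alpha)/N_a$. Then
\begin{equation}\label{explicit}
\varphi_\infty(x,y)=-\frac{b_\infty^2X(N_a-Y)}{N_a-1},\qquad
\kappa_\infty(\{x,y,w\})=\frac{2b_\infty^3X(N_a-2Y)(N_a-Z)}{(N_a-1)(N_a-2)} .
\end{equation}
Indeed, substitution shows that these expressions solve $\bA W_k=R_k$ for $k=2,3$, and
$\bA$ is invertible in these degrees. Regard vectors and matrices as step functions on
$[0,1]$ and $[0,1]^2$. By \eqref{stat} and \eqref{explicit}, $NK_\infty$ converges in
$L^2$ to the kernel of $\cK$. By \eqref{Kbounds}, $\|\cK\|_{\op}<1$.

Let $\mathbb W$ be white noise on $[0,1]$. For $h\in L^2[0,1]$, let $\Psi_h$ be the
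density, with respect to its law, of the Gaussian measure with mean $h$ and covariance
$I-\cK$. It exists by the Feldman--H\'ajek theorem.

\begin{lema}\label{limit}
Let $h_N$ be vectors, and $K_N'$ symmetric matrices with zero diagonal. Suppose that
$\sqrt Nh_N\to h$ in $L^2[0,1]$ and $\|K'_N-K_\infty\|_{\HS}\to0$. Let
$u_N\in L^2(\nu_\infty)$ correspond to
\[
\exp\Big(\sum_xh_N(x)z_x-\sum_{x<y}K_N'(x,y)z_xz_y\Big).
\]
Then $u_N$ is bounded in $L^2(\nu_\infty)$, and $(u_N,g_\infty)$ converges in law to
$(\Psi_h,\Psi_0)$.
\end{lema}

\begin{proof}
Lemma \ref{alg} gives $\|u_N^{(k)}\|\le Ce^{C\sqrt k-\delta k}$, with constants that may
depend on $h$. So it suffices to consider finitely many degrees. In degree $k$, the
coefficients multiplied by $N^{k/2}$ converge in $L^2([0,1]^k)$. Under this condition,
multilinear polynomials in independent, uniformly bounded, standardized variables
converge jointly in law to the corresponding multiple Wiener--It\^o integrals
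\cite[Theorem 2.3]{CSZ}. The limit $\Psi$ of $u_N$ thus satisfies
\[
\EE\big[\Psi\,e^{\mathbb W(\phi)-\|\phi\|^2/2}\big]
=\exp\big(\ip h\phi-\tfrac12\ip\phi{\cK\phi}\big),\qquad\phi\in L^2[0,1].
\]
This identifies $\Psi$ with $\Psi_h$. The same applies to $g_\infty$, with $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The upper bound is contained in Theorem \ref{t2}. Together with Lemma \ref{limit}, it
shows that $f_\infty$ is bounded in $L^2$ and converges in law to $\Psi_0$. Hence
$\int f_\infty\log f_\infty\,d\nu_\infty\to\EE[\Psi_0\log\Psi_0]$, which is the stated
Gaussian relative entropy.

For the lower bound, let $w=f_\infty-g_\infty$ and
\[
P=\prod_{i=1}^3\Big(N^{-1/2}\sum_{iN/10\le x<(i+1)N/10}\xi_x\Big).
\]
By independence, $\|P\|_{L^4(\nu_\infty)}\le C$. The part of degree three of $w$ is
$\widehat W_3$. If $\theta\le1$ and $\alpha\ne\beta$, the third cumulant in
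\eqref{explicit} has constant sign and is of order $N^{-2}$ on the triples that occur in
$P$. So $|\int Pw\,d\nu_\infty|\ge\delta N^{-1/2}$. Splitting according to whether
$|P|\le R$, we get
\[
\delta N^{-1/2}\le R\|w\|_{L^1}+R^{-1}\|P\|_{L^4}^2\|w\|_{L^2}
\le R\|w\|_{L^1}+CR^{-1}N^{-1/2}.
\]
It remains to take $R$ a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Passing to subsequences, it suffices to consider initial configurations $\eta^N$ such
that $\mathfrak m(\eta^N)$ converges to some $\mathfrak m$. Write $t=t_N$.

The quadratic forms $N^{-1}\ip h{Ah}$ converge to
$\int_0^1(h')^2+(\lim aN)(h(0)^2+h(1)^2)$, with Dirichlet conditions if $aN\to\infty$.
Sequences with bounded norm and bounded form are precompact in the uniform norm. By the
min-max principle, the first two eigenvalues of $A$ converge to those of the limit
form, and the first eigenvector, normalized in $L^2[0,1]$, converges uniformly to
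$\psi$. For $\theta>1$, summing the eigenvalue equation over $x$ gives
$\lambda_N\sim2aN$. In all regimes the second eigenvalue is at least
$(1+\delta)\lambda_N$. Expanding in eigenvectors,
\[
\sqrt N(\rho_t-\rho_\infty)\to\mathfrak me^{-s}\psi\quad\text{in }L^2[0,1].
\]

Next let $\Delta(r)=W_2(r)-W_2(\infty)$. By \eqref{trace} and Lemma \ref{profile},
$|R_2(r)-R_2(\infty)|_{-1}\le C\lambda^2e^{-\delta\lambda r}$ for $r\ge\tau_N$. Apply the
second inequality of Lemma \ref{poin} with $\rho\equiv1/2$ to the function whose
coefficients in the basis $(\xi_S)$ are those of $\Delta$. It gives
$\ip\Delta{\bA\Delta}\ge\delta\lambda\|\Delta\|^2$, and hence
$\lambda|\Delta|_1^2\le C\ip\Delta{\bA\Delta}$. So \eqref{eq} implies
\[
\frac d{dr}\|\Delta\|^2\le-\delta\lambda\|\Delta\|^2+C\lambda^3e^{-\delta\lambda r}.
\]
Since $\|\Delta(\tau_N)\|\le C$ and $\lambda t\to\infty$, we get $\|\Delta(t)\|\to0$.

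We have $M[g_t\nu_t]=\exp(W_1(t)+W_2(t))$. By \eqref{ident}, the density of $g_t\nu_t$
with respect to $\nu_\infty$ is the function $u_N$ of Lemma \ref{limit}, with
\[
h_N=\frac{\rho_t-\rho_\infty}{\sqrt{\chi_\infty}},\qquad
K_N'(x,y)=-\frac{\varphi_t(x,y)}{\sqrt{\chi_\infty(x)\chi_\infty(y)}} .
\]
We have just checked the hypotheses of that lemma, with
$h=\mathfrak me^{-s}\psi/\sqrt{\bar\chi}$. By Theorem \ref{t2} and uniform integrability,
\[
\|\mu_t-\mu_\infty\|_{\TV}=\tfrac12\|u_N-g_\infty\|_{L^1(\nu_\infty)}+O(N^{-1/2})
\longrightarrow\tfrac12\EE|\Psi_h-\Psi_0| .
\]
The limit is the distance between two Gaussian measures with the same covariance
$I-\cK$, which equals $\erf(\|(I-\cK)^{-1/2}h\|/\sqrt8)$. Finally, $\psi\ge0$, so
$|\mathfrak m(\eta)|$ is maximal at the empty or the full configuration. By symmetry
$\int\bar\rho\psi=\frac12(\alpha+\beta)\int\psi$, which gives the value of
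$\mathfrak m_*$.
\end{proof}

\appendix
\section{Two discrete Sobolev inequalities}

\begin{lema}\label{sob}
The inequalities \eqref{trace} hold for every $P\in\cA$ homogeneous of degree $k\ge2$.
\end{lema}

\begin{proof}
On the triangle $\mathcal T=\{(x,y):1\le x<y\le N-1\}$, let
$p(x,y)=\|\partial_x\partial_yP\|=\|n_xn_yP\|$. Then $\sum p^2=\binom k2\|P\|^2$. If
$x\notin\{y,y+1\}$, then $\|n_xn_{y+1}P\|=\|n_xn_yT_yP\|$, so
\[
\big|\,\|n_xn_{y+1}P\|-\|n_xn_yP\|\,\big|\le\|n_x(T_y-1)P\| .
\]
Let $|\nabla p|^2$ be the sum of the squared increments of $p$ over the nearest neighbour
edges of $\mathcal T$. It follows that $|\nabla p|^2\le2k\sum_y\|D_yP\|^2$, and hence
\[
\mathcal N:=|\nabla p|^2+N^{-2}\sum p^2\le Ck^2N^{-2}|P|_1^2 .
\]
It remains to show that $\sum_xp(x,x+1)^2\le CN\mathcal N$ and
$\max_xp(x,x+1)^2\le CL\mathcal N$. By the symmetry $(x,y)\mapsto(N-y,N-x)$ we may
restrict to $x\le N/2$.

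For the first bound, average along the column above $(x,x+1)$:
\[
p(x,x+1)^2\le\frac CN\sum_{y>x}p(x,y)^2+CN\sum_{y>x}\big(p(x,y+1)-p(x,y)\big)^2 ,
\]
and sum over $x$.

For the second, let $p_j$ be the average of $p$ on the row
$\{(x+i,x+1+j):0\le i\le j\}$, for $0\le j\le N/4$. The uniform measure on row $j$ can be
carried to the uniform measure on row $j+1$ using the $2(j+1)$ edges that join the two
rows or lie in row $j+1$, with flow at most $1/(j+1)$ on each. Thus
$|p_{j+1}-p_j|^2\le2e_j/(j+1)$, where $e_j$ is the contribution of these edges to
$|\nabla p|^2$. These sets of edges are disjoint, so the Cauchy--Schwarz inequality gives
$|p_j-p_0|^2\le CL|\nabla p|^2$ for all $j$. Some $j\in[N/8,N/4]$ satisfies
$p_j^2\le CN^{-2}\sum p^2$. Since $p_0=p(x,x+1)$, the proof is complete.
\end{proof}

\end{document}
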